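\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tri}{|\!|\!|}
\allowdisplaybreaks

\title{Singular modelled distributions for rough semigroups and the parabolic Anderson model with measurable coefficients}
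\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semigroup setting of Hoshino and Takano, we prove the reconstruction theorem for singular modelled distributions in the sharp range of exponents, and the multilevel Schauder estimate with no lower bound on the blow-up exponent. The kernels of the semigroup need not be bounded or continuous. As an application, we construct the global-in-time solution of the two dimensional generalized parabolic Anderson model for every uniformly elliptic non-divergence form operator with bounded measurable, time-independent coefficients.
\end{abstract}

\section{Introduction}

In Hairer's theory of regularity structures \cite{Hai14}, the solution of a singular stochastic PDE is described by a family of local expansions, called a \emph{modelled distribution}. The \emph{reconstruction theorem} produces a distribution from these expansions, and the \emph{multilevel Schauder estimate} describes the action of a Green operator on them. Otto and Weber \cite{OW19} obtained the first result by comparing dyadic times of a semigroup, and Caravenna and Zambotti \cite{CZ20} expressed its hypothesis as a coherence condition on germs. Hoshino \cite{Ho23} proved both results for norms defined by a semigroup $\{Q_t\}$ which need not be translation invariant.

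Initial value problems require \emph{singular} modelled distributions, which may blow up at the initial time. Let $\gamma>0$ be the order of the expansion, $\eta$ the blow-up exponent, $\alpha_0$ the lowest homogeneity, and $\mfs_1$ the scaling of time. For norms defined by smooth test functions, reconstruction holds if $\eta\wedge\alpha_0>-\mfs_1$ \cite[Proposition 6.9]{Hai14}. In the semigroup setting, Hoshino and Takano \cite[Corollaries 3.9 and 4.6]{HT24} proved both theorems under the stronger condition $\eta\wedge\alpha_0>\gamma-\mfs_1$, and pointed out the discrepancy. It cannot be removed by quoting \cite{Hai14}, because the two kinds of norms are not equivalent in general. We show this in Remark \ref{rem:noneq}, answering a question in \cite[Section 2.1]{HT24}.

We improve their theorems in three ways.
\begin{itemize}
\item[(i)] A unique reconstruction exists for every $\gamma>0$ if $\eta\wedge\alpha_0>-\mfs_1$. If the increments of the modelled distribution are controlled globally, $\eta>-\mfs_1$ suffices, whatever $\alpha_0$ is (Corollary \ref{cor:rec}). The threshold is sharp (Proposition \ref{prop:sharp}).
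\item[(ii)] Given a reconstruction, the multilevel Schauder estimate holds with no lower bound on $\eta$ or $\alpha_0$ (Theorem \ref{thm:MSE}).
\item[(iii)] Pointwise bounds, continuity and time differentiability of the kernels are not needed. We use only their moments and the mass they give to thin boundary layers. The exponent $\kappa$ of this mass then replaces $\mfs_1$.
\end{itemize}
We keep the dyadic scheme of \cite{OW19,Ho23,HT24}, but move the base point of the germ out of the boundary layer at each scale. The error is then integrable across the boundary. Boundary layers are also used in \cite[Section 6]{Hai14}, and Schauder estimates with a prescribed reconstruction appear in \cite{GH19}.

Point (iii) allows us to treat the generalized parabolic Anderson model (PAM)
\begin{equation}\label{eq:PAM}
\partial_tu-\sum_{i,j=1}^2A_{ij}(x)\partial_i\partial_ju=b(u)\xi\qquad\text{on }(0,\infty)\times\T^2,
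\end{equation}
where $\xi$ is a spatial white noise and $b\in C_b^3$. For the Laplacian, local solutions were constructed in \cite{Hai14,GIP15} and global bounds were proved in \cite{CFW24,SZZ24,ES26}. The treatments of variable coefficients known to us \cite{Sin23,HT24,BSS25,CS25} require at least H\"older continuity. In particular, \cite[Section 5]{HT24} gives local solutions for $A=aI$ with $a$ H\"older continuous and H\"older continuous initial data. We assume \emph{only that the matrix $A$ is measurable, bounded and uniformly elliptic}. For every continuous initial datum, we prove that the renormalized solutions converge on every bounded time interval, in every $L^p(\Omega)$, to a limit independent of the mollifier (Theorem \ref{thm:PAM}).

In this generality one cannot freeze the coefficients, and the heat kernel has no Gaussian upper bound (see \cite{Esc00}). Two facts special to the plane compensate for this: solutions of elliptic equations are $C^{1,\theta}$, and the Green function is in $L^q$ for some $q>2$. They give the second order stochastic object a regularity slightly above $-1$, which turns out to be enough. To pass from local to global solutions we control solutions started from constants, uniformly in the constant, an idea taken from \cite{ES26}. Time-dependent coefficients and operators in divergence form are not considered.

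Section \ref{sec:pre} introduces the semigroups and proves two estimates near the boundary. Sections \ref{sec:rec} and \ref{sec:MSE} contain the reconstruction theorem and the Schauder estimate. Section \ref{sec:PAM} treats \eqref{eq:PAM}.

\medskip
\noindent{\bf Notations}
\medskip

Fix $d\ge1$, $\mfs\in[1,\infty)^d$ and $\ell>0$. For $k\in\N^d$ and $x,y\in\R^d$, put
$$
|k|=\sum_i\mfs_ik_i,\qquad\|x\|=\sum_i|x_i|^{1/\mfs_i},\qquad
\varphi(x)=|x_1|^{1/\mfs_1}\wedge1,\qquad\varphi(x,y)=\varphi(x)\wedge\varphi(y).
$$
Let $H=\{x_1=0\}$ and $\N[\mfs]=\{|k|;k\in\N^d\}$. The function $\varphi$ is $1$-Lipschitz for the metric $\|x-y\|$. In Sections \ref{sec:pre}--\ref{sec:MSE}, we always write $\la=t^{1/\ell}$ and $\mu=s^{1/\ell}$ for $t,s\in(0,1]$. The symbol $\lesssim$ denotes an inequality up to a constant factor. An unquantified exponent $n$ may increase from line to line.

\section{Preliminaries}\label{sec:pre}

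\subsection{Weighted Besov spaces}

Fix a continuous even function $m:\R^d\to[1,\infty)$ with $m(x+y)\le m(x)m(y)$. A \emph{weight} is a continuous $w:\R^d\to(0,1]$, given with a function $w^*$ such that $1\le w^*\lesssim m^n$ and $w(x+y)\le w^*(x)w(y)$. Products of weights are weights. Put
$$
E_\la(h)=m(h)(1+\|h\|/\la),\qquad
\langle\pi\rangle_{x,\la,n}=\int E_\la(x-y)^n\,|\pi|(dy)
$$
for a signed measure $\pi$. The function $E_\la$ is submultiplicative, decreases with $\la$, and is bounded on $\{\|h\|\le2\la\}$ uniformly in $\la\le1$. All kernels below are Borel in $(t,x)$.

\begin{defi}\label{def:Q}
Let $\kappa>0$. Signed kernels $Q_t(x,dy)$, $0<t\le1$, form a \emph{semigroup of boundary exponent $\kappa$} if $Q_sQ_t=Q_{s+t}$ for $s+t\le1$ and, for every $n$, uniformly in $x$, $t$ and $\theta\in(0,1]$,
\begin{equation}\label{eq:Q}
\langle Q_t(x,\cdot)\rangle_{x,\la,n}\lesssim1,\qquad
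\langle\mathbf 1_{\{\varphi\le\theta\la\}}Q_t(x,\cdot)\rangle_{x,\la,n}\lesssim\theta^\kappa.
\end{equation}
\end{defi}

We fix such a semigroup until the end of Section \ref{sec:MSE}.

\begin{defi}
A \emph{$Q$-distribution} is a family $\Lambda=(\Lambda_t)_{0<t\le1}$ of Borel functions, each bounded by a multiple of a power of $E_1$, such that $Q_s\Lambda_t=\Lambda_{s+t}$ for $s+t\le1$. We write $Q_t(x,\Lambda)=\Lambda_t(x)$, and regard a function $h$ as the family $(Q_th)$. For $\zeta\le0$, the space $\cC^\zeta(w)$ consists of the $Q$-distributions with
$$
\|\Lambda\|_{\zeta,w}=\sup_{t,x}\la^{-\zeta}w(x)|\Lambda_t(x)|<\infty .
$$
The union of these spaces is denoted by $\cC^{-\infty}(w)$.
\end{defi}

\begin{rem}\rm
The $G$-type semigroups of \cite{Ho23,HT24} have continuous densities bounded by $Ct^{-(\mfs_1+\dots+\mfs_d)/\ell}G(t^{-\mfs/\ell}(x-y))$, where $t^{\mfs/\ell}x=(t^{\mfs_i/\ell}x_i)_i$. By scaling, they satisfy \eqref{eq:Q} with $\kappa=\mfs_1$ provided $E_\la(t^{\mfs/\ell}x)^nG(x)$ is bounded for each $n$. For $m=1$ this is the assumption of those papers. For the superexponentially decaying $G$ used there it holds with $m(x)=e^{|x|}$, which covers their weights. We require all powers of $m$ only to avoid bookkeeping.

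The space $C^{\zeta,Q}(w)$ of \cite{HT24} is the closure of the continuous functions in $\cC^\zeta(w)$. For a $G$-type semigroup, $\cC^\zeta(w)\subset C^{\zeta',Q}(w)$ whenever $\zeta'<\zeta$, because the bound on $\partial_tQ_t$ gives $\Lambda_s\to\Lambda$ in $\cC^{\zeta'}(w)$ as $s\downarrow0$. At the endpoint we use the larger space, since it contains functions such as $\varphi^\zeta$, $-\mfs_1<\zeta<0$.
\end{rem}

\begin{rem}\label{rem:noneq}\rm
For every $\zeta<0$, there is a $G$-type semigroup for which $\|\cdot\|_{\zeta,1}$ is not equivalent to the classical $B^\zeta_{\infty,\infty}$ norm. Take $d=\mfs_1=1$, $\ell=2$, $0<\theta<|\zeta|\wedge1$ and
$$
a(x)=1+c\sum_{j\ge0}2^{-j\theta}\cos(2^jx)
$$
with $c>0$ small. As $a$ is H\"older continuous, $Q_t=e^{ta\partial^2}$ satisfies the $G$-type bounds for $t\le1$ \cite[Section 2]{Ho23}. For $k=2^j$ put $h_k=a\cos(k\,\cdot)=-k^{-2}a\partial^2\cos(k\,\cdot)$. The bound on $\partial_tQ_t$ gives $\|Q_th_k\|_\infty\lesssim1\wedge(k^2t)^{-1}$, so $\|h_k\|_{\zeta,1}\lesssim k^{\zeta\vee(-2)}$. But the mean of $h_k$ is $ck^{-\theta}/2$, so its classical norm is at least a multiple of $k^{-\theta}$.
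\end{rem}

\subsection{Temporal weights}

For $\eta\le\gamma$, put $\psi_\la(x)=\la^\gamma(\varphi(x)\vee\la)^{\eta-\gamma}$. Since $\varphi$ is Lipschitz,
\begin{equation}\label{eq:psi}
\psi_\la(y)\le E_\la(x-y)^{\gamma-\eta}\psi_\la(x).
\end{equation}

\begin{lem}\label{lem:layer}
Let $\gamma>0$, $-\kappa<\eta\le\gamma$ and $0<\sigma<\gamma\wedge(\eta+\kappa)$, and let $\omega$ be a weight. If $s\le t/2$ and $\omega|h|\le\psi_\mu$, then
$$
\omega|Q_{t-s}h|\lesssim(\mu/\la)^\sigma\psi_\la .
$$
\end{lem}

\begin{proof}
Where $\varphi\ge\la$, the ratio $\psi_\mu/\psi_\la$ equals $(\mu/\la)^\gamma$. Elsewhere it equals $(\mu/\la)^\sigma(\mu/\rho)^{\gamma-\sigma}(\la/\rho)^{\sigma-\eta}$ with $\rho=\varphi\vee\mu$. Put $p=(\sigma-\eta)\vee0$. By \eqref{eq:psi},
$$
\omega(x)|h(y)|\lesssim(\mu/\la)^\sigma\psi_\la(x)\,E_\la(x-y)^n\big(1\vee\la/\varphi(y)\big)^p .
$$
The length $(t-s)^{1/\ell}$ is comparable to $\la$, and $p<\kappa$. Applying \eqref{eq:Q} to the layers $\{2^{-j-1}\la<\varphi\le2^{-j}\la\}$ and summing over $j$, we see that the last two factors have a bounded integral against $|Q_{t-s}|(x,dy)$.
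\end{proof}

The next lemma shows that bounds away from $H$ extend up to $H$.

\begin{lem}\label{lem:boot}
Let $\Lambda\in\cC^{-\infty}(\omega)$ and $\eta\in\R$. Suppose that for each $\theta\in(0,1]$ there is $C_\theta$ such that, for all $t$, $\omega|\Lambda_t|\le C_\theta\la^\eta$ on $\{\varphi>\theta\la\}$. Then $\omega|\Lambda_t|\lesssim\la^\eta$ on $\R^d$.
\end{lem}

\begin{proof}
Put $S(t)=\la^{-\eta}\sup\omega|\Lambda_t|$. Split the integral $\Lambda_t=Q_{t/2}\Lambda_{t/2}$ at $\varphi=\theta(t/2)^{1/\ell}$. By \eqref{eq:Q},
$$
S(t)\le C\theta^\kappa S(t/2)+CC_\theta,
$$
with $C$ independent of $\theta$. We know that $S(t)\lesssim t^{-p}$ for some $p\ge0$. Choose $\theta$ with $C\theta^\kappa\le2^{-p-1}$ and iterate. This gives $S(t)\le2CC_\theta$.
\end{proof}

\section{Reconstruction of singular modelled distributions}\label{sec:rec}

\subsection{Regularity structures and models}

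A regularity structure consists of a locally finite set $\bA\subset\R$ with minimum $\alpha_0$, a direct sum $\bT=\bigoplus_{\alpha\in\bA}\bT_\alpha$ of Banach spaces, and a group of continuous operators $\Gamma$ on $\bT$ with $(\Gamma-\mathrm{id})\bT_\alpha\subset\bT_{<\alpha}$. We write $\tau_\alpha$ for the component of $\tau$ in $\bT_\alpha$ and $\|\tau\|_\alpha$ for its norm. Fix weights $w,v$ and put $\omega=w^2v$.

\begin{defi}
A \emph{model} $M=(\Pi,\Gamma)$ consists of linear maps $\Pi_x$ from $\bT$ to the $Q$-distributions and elements $\Gamma_{xy}$ of the group, such that $\Pi_x\Gamma_{xy}=\Pi_y$ and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$. Moreover, for each $\gamma$, uniformly over $\beta<\alpha<\gamma$ and $\tau\in\bT_\alpha$,
$$
w(x)|Q_t(x,\Pi_x\tau)|\lesssim\la^\alpha\|\tau\|_\alpha,\qquad
w(x)\|\Gamma_{yx}\tau\|_\beta\lesssim w^*(y-x)\|y-x\|^{\alpha-\beta}\|\tau\|_\alpha .
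$$
The sum of the best constants is denoted by $\tri M\tri$.
\end{defi}

This includes the limits of smooth models used in \cite{Ho23,HT24}. From $\Pi_x=\Pi_z\Gamma_{zx}$ we obtain, for $\tau\in\bT_\alpha$ and all $x,z$,
\begin{equation}\label{eq:Pi}
w(x)^2|Q_t(z,\Pi_x\tau)|\lesssim(1+\tri M\tri)^2E_\la(x-z)^n\la^\alpha\|\tau\|_\alpha .
\end{equation}

\subsection{Singular modelled distributions}

\begin{defi}
Let $\eta\le\gamma$. For $f:\R^d\setminus H\to\bT_{<\gamma}$, put $\Delta_{yx}f=f(y)-\Gamma_{yx}f(x)$. We say that $f\in\cD_v^{\gamma,\eta}(\Gamma)$ if, for all $\alpha<\gamma$,
\begin{align*}
v(x)\|f(x)\|_\alpha&\lesssim\varphi(x)^{(\eta-\alpha)\wedge0},\\
v(x)\|\Delta_{yx}f\|_\alpha&\lesssim v^*(x-y)\varphi(x,y)^{\eta-\gamma}\|y-x\|^{\gamma-\alpha}
\qquad\text{for }\|y-x\|\le\varphi(x,y).
\end{align*}
We say that $f\in\cD_v^{\gamma,\eta}(\Gamma)^\#$ if the second bound holds for all $x,y\notin H$. The sums of the best constants are $\tri f\tri$ and $\tri f\tri^\#$.
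\end{defi}

These are the two classes of \cite{HT24}. Distances between two models or two modelled distributions are defined by replacing $\Pi$, $\Gamma$, $f$ and $\Delta_{yx}f$ by their differences.

\begin{defi}
A \emph{germ} is a family $(F_x)_{x\notin H}$ of $Q$-distributions such that $Q_t(z,F_x)$ is Borel in $(x,z)$. A \emph{reconstruction of type $(\gamma,\eta)$} of $F$ is an element $\Lambda\in\cC^{-\infty}(\omega)$ with
$$
\lb\Lambda\rb_{\gamma,\eta}=\sup_t\sup_{x\notin H}\la^{-\gamma}\varphi(x)^{\gamma-\eta}\omega(x)|Q_t(x,\Lambda-F_x)|<\infty .
$$
A reconstruction of $f$ is a reconstruction of the germ $F_x=\Pi_xf(x)$.
\end{defi}

We consider two conditions on a germ, required for all $t$, all $x,y\notin H$ and all $z$:
\begin{align}
\omega(x)|Q_t(z,F_x)|&\le N_0E_\la(x-z)^n\big(\la^\zeta+\la^\gamma\varphi(x)^{\zeta-\gamma}\big),\tag{$\mathrm S_\zeta$}\\
\omega(x)|Q_t(z,F_x-F_y)|&\le N_1E_\la(x-z)^nE_\la(y-z)^n\la^\gamma\varphi(x,y)^{\eta-\gamma}.\tag{$\mathrm C_\eta$}
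\end{align}

\begin{lem}\label{lem:germ}
Let $f\in\cD_v^{\gamma,\eta}(\Gamma)$ and $\zeta\le\eta\wedge\alpha_0$. Then $F_x=\Pi_xf(x)$ is a germ which satisfies $(\mathrm S_\zeta)$ and $(\mathrm C_\zeta)$ with constants $\lesssim(1+\tri M\tri)^2\tri f\tri$. If $f\in\cD_v^{\gamma,\eta}(\Gamma)^\#$, it satisfies $(\mathrm C_\eta)$ with a constant $\lesssim(1+\tri M\tri)^2\tri f\tri^\#$.
\end{lem}

\begin{proof}
For $\alpha_0\le\alpha<\gamma$, we have
$$
\la^\alpha\varphi^{(\eta-\alpha)\wedge0}\le\la^\zeta(\la/\varphi)^{\alpha-\zeta}\le\la^\zeta+\la^\gamma\varphi^{\zeta-\gamma}.
$$
With \eqref{eq:Pi} this gives $(\mathrm S_\zeta)$. Next, $F_y-F_x=\Pi_y\Delta_{yx}f$ and $\la^\alpha\|y-x\|^{\gamma-\alpha}\le\la^\gamma E_\la(x-y)^n$. So \eqref{eq:Pi} gives $(\mathrm C_\eta)$ for every pair $x,y$ at which the bound on $\Delta_{yx}f$ is available. It also shows that $Q_t(z,F_x)$ is continuous in $x$, hence jointly Borel. If $\|y-x\|>\varphi(x,y)$, apply $(\mathrm S_\zeta)$ to $F_x$ and $F_y$ separately and use $\la^\zeta\le\la^\gamma\varphi(x,y)^{\zeta-\gamma}E_\la(x-y)^{\gamma-\zeta}$.
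\end{proof}

\subsection{Reconstruction theorem}

\begin{thm}\label{thm:rec}
Let $\gamma>0$, $-\kappa<\eta\le\gamma$ and $\zeta\le\eta\wedge0$. A germ satisfying $(\mathrm S_\zeta)$ and $(\mathrm C_\eta)$ has exactly one reconstruction $\Lambda$ of type $(\gamma,\eta)$, and
$$
\|\Lambda\|_{\zeta,\omega}\lesssim N_0+N_1,\qquad\lb\Lambda\rb_{\gamma,\eta}\lesssim N_1 .
$$
\end{thm}

\begin{proof}
Put $x^t=x$ if $\varphi(x)\ge\la$, and $x^t=(\la^{\mfs_1},x_2,\dots,x_d)$ otherwise. Then $\varphi(x^t)=\varphi(x)\vee\la$ and $\|x^t-x\|\le2\la$. Define
$$
g_t(x)=Q_t(x,F_{x^t}).
$$
By $(\mathrm S_\zeta)$, we have $\omega|g_t|\lesssim N_0\la^\zeta$.

\medskip\noindent{\bf (1) The defect.}
For $s/2\le u<s$,
$$
(g_s-Q_{s-u}g_u)(x)=\int Q_{s-u}(x,dz)\,Q_u(z,F_{x^s}-F_{z^u}).
$$
By $(\mathrm C_\eta)$ and \eqref{eq:psi}, the integrand multiplied by $\omega(x)$ is at most a multiple of
$$
N_1E_\mu(x-z)^n\big(\psi_\mu(x)+\psi_\mu(z)\big)\lesssim N_1E_\mu(x-z)^n\psi_\mu(x).
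$$
Since $s-u\le s$, the moment bound in \eqref{eq:Q} yields
\begin{equation}\label{eq:defect}
\omega|g_s-Q_{s-u}g_u|\lesssim N_1\psi_\mu .
\end{equation}

\medskip\noindent{\bf (2) Existence.}
For $s\le t/2$ and $s/2\le u<s$, Lemma \ref{lem:layer} and \eqref{eq:defect} give
$$
\omega|Q_{t-s}g_s-Q_{t-u}g_u|\lesssim N_1(\mu/\la)^\sigma\psi_\la .
$$
By dyadic summation, this holds for all $0<u<s$. Hence $\Lambda_t=\lim_{s\downarrow0}Q_{t-s}g_s$ exists in the weighted supremum norm, and the limits satisfy $Q_r\Lambda_t=\Lambda_{r+t}$. Taking $s=t/2$ and using \eqref{eq:defect} once more, we get
$$
\omega|\Lambda_t-g_t|\lesssim N_1\psi_\la .
$$
As $\psi_\la\le\la^\eta\le\la^\zeta$, the bound on $\|\Lambda\|_{\zeta,\omega}$ follows. For $x\notin H$ we have $\psi_\la(x)\le\la^\gamma\varphi(x)^{\eta-\gamma}$, and $(\mathrm C_\eta)$ gives $\omega(x)|g_t(x)-Q_t(x,F_x)|\lesssim N_1\la^\gamma\varphi(x)^{\eta-\gamma}$. This proves the bound on $\lb\Lambda\rb_{\gamma,\eta}$.

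\medskip\noindent{\bf (3) Uniqueness.}
The difference $h$ of two reconstructions satisfies $\omega|h_s|\lesssim\mu^\gamma\varphi^{\eta-\gamma}$. By Lemma \ref{lem:boot}, it also satisfies $\omega|h_s|\lesssim\mu^\eta$. The minimum of these two bounds is $\psi_\mu$. By Lemma \ref{lem:layer}, $h_t=Q_{t-s}h_s\to0$ as $s\downarrow0$.
\end{proof}

\begin{cor}\label{cor:rec}
Let $\gamma>0$, $\eta\le\gamma$ and $\zeta=\eta\wedge\alpha_0\wedge0$.
\begin{itemize}
\item[(i)] If $\eta\wedge\alpha_0>-\kappa$, every $f\in\cD_v^{\gamma,\eta}(\Gamma)$ has a unique reconstruction $\cR f$ of type $(\gamma,\eta\wedge\alpha_0)$, and
$$
\|\cR f\|_{\zeta,\omega}+\lb\cR f\rb_{\gamma,\eta\wedge\alpha_0}\lesssim(1+\tri M\tri)^2\tri f\tri .
$$
\item[(ii)] If $\eta>-\kappa$, every $f\in\cD_v^{\gamma,\eta}(\Gamma)^\#$ has a unique reconstruction $\cR f$ of type $(\gamma,\eta)$, and
$$
\|\cR f\|_{\zeta,\omega}+\lb\cR f\rb_{\gamma,\eta}\lesssim(1+\tri M\tri)^2\tri f\tri^\# .
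$$
\end{itemize}
In both cases $\cR f$ is a locally Lipschitz function of $(M,f)$.
\end{cor}

\begin{proof}
Combine Lemma \ref{lem:germ} with Theorem \ref{thm:rec}. The expressions estimated in Lemma \ref{lem:germ} are multilinear in $\Pi$, $\Gamma$ and either $f$ or $\Delta f$. Hence the difference of two germs satisfies the same conditions, with constants controlled locally by the distance between the data. Apply Theorem \ref{thm:rec} to this difference.
\end{proof}

The threshold cannot be lowered, even for the heat semigroup.

\begin{prop}\label{prop:sharp}
Let $Q_t=e^{t\Delta}$, $\mfs=(1,\dots,1)$, $\ell=2$ and $w=v=1$, so that $\kappa=1$.
\begin{itemize}
\item[(i)] If $\eta\le-1$ and $\gamma>0$, the zero germ has a nonzero reconstruction of type $(\gamma,\eta)$ in $\cC^{-1}(1)$.
\item[(ii)] Let $\bT=\bT_0=\R\mathbf1$, $\Pi_x\mathbf1=1$ and $0<\gamma\le1$. Then $f=\varphi^{-1}\mathbf1$ belongs to $\cD_1^{\gamma,-1}(\Gamma)^\#$ and has no reconstruction of type $(\gamma,-1)$.
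\end{itemize}
\end{prop}

\begin{proof}
(i) Take $\Lambda_t(x)=\la^{-1}e^{-x_1^2/4t}$, and note that $\Lambda_t\lesssim\la^{-1}(\la/\varphi)^{\gamma-\eta}\le\la^\gamma\varphi^{\eta-\gamma}$.

(ii) The first claim follows from $|\varphi(x)^{-1}-\varphi(y)^{-1}|\le\varphi(x,y)^{-1}(1\wedge\|x-y\|/\varphi(x,y))$. A reconstruction would satisfy $|\Lambda_s-\varphi^{-1}|\lesssim\mu^\gamma\varphi^{-1-\gamma}$, and hence $|\Lambda_s|\lesssim\mu^{-1}$ by Lemma \ref{lem:boot}. Therefore, as $s\downarrow0$,
$$
\Lambda_1(0)=Q_{1-s}\Lambda_s(0)=\int_{\{\varphi>\mu\}}\frac{Q_{1-s}(0,dy)}{\varphi(y)}+O(1)\longrightarrow\infty,
$$
which is impossible.
\end{proof}

\section{Multilevel Schauder estimate}\label{sec:MSE}

\subsection{Regularizing kernels}

\begin{defi}
Let $\bar\beta,\delta>0$. A \emph{$\bar\beta$-regularizing kernel} is a family of signed kernels $K_t^k(x,dy)$, $|k|<\delta$, such that $K_t^k=K_{t/2}^kQ_{t/2}$ and, for all $n$ and $\|h\|\le\la$,
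\begin{gather}
\langle K_t^k(x,\cdot)\rangle_{x,\la,n}\lesssim\la^{\bar\beta-|k|-\ell},\label{eq:K1}\\
\Big\langle K_t^k(x+h,\cdot)-\sum_{|k+l|<\delta}\frac{h^l}{l!}K_t^{k+l}(x,\cdot)\Big\rangle_{x,\la,n}\lesssim\|h\|^{\delta-|k|}\la^{\bar\beta-\delta-\ell}.\label{eq:K2}
\end{gather}
\end{defi}

The kernels of \cite[Definition 4.1]{HT24} are of this kind, with $K_t^k=\partial_x^kK_t$. For a $Q$-distribution $\Lambda$, put
$$
K_t^k(x,\Lambda)=\int K_{t/2}^k(x,dy)\Lambda_{t/2}(y),\qquad K^k(x,\Lambda)=\int_0^1K_t^k(x,\Lambda)\,dt,
$$
the latter when the integral converges. By \eqref{eq:Pi} and \eqref{eq:K1}, for $\tau\in\bT_\alpha$,
\begin{equation}\label{eq:KPi}
w(x)^2|K_t^k(x,\Pi_x\tau)|\lesssim(1+\tri M\tri)^2\la^{\alpha+\bar\beta-|k|-\ell}\|\tau\|_\alpha .
\end{equation}

\subsection{Compatible models and multilevel Schauder estimate}

Let $\bar\bT$ be the model space of a second regularity structure, containing the monomials $X^k\in\bar\bT_{|k|}$. Let $0<\beta\le\bar\beta$, and let $\cI:\bT\to\bar\bT$ map each $\bT_\alpha$ continuously into $\bar\bT_{\alpha+\beta}$. For $\tau\in\bT_\alpha$ with $\alpha+\beta<\delta$, put
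$$
\cJ(x)\tau=\sum_{|k|<\alpha+\beta}\frac{X^k}{k!}K^k(x,\Pi_x\tau).
$$
A model $(\bar\Pi,\bar\Gamma)$ on $\bar\bT$ is \emph{compatible} with $M$ if $\bar\Gamma_{yx}X^k=(X+y-x)^k$ and
$$
\bar\Gamma_{yx}(\cI+\cJ(x))=(\cI+\cJ(y))\Gamma_{yx}\quad\text{on }\bT_{<\delta-\beta}.
$$
Given $f$, its germ $F$ and a reconstruction $\Lambda$, define as in \cite{Hai14,HT24}
$$
\cK f(x)=\cI f(x)+\cJ(x)f(x)+\cN(x),\qquad
\cN(x)=\sum_{|k|<\gamma+\beta}\frac{X^k}{k!}K^k(x,\Lambda-F_x).
$$

\begin{thm}\label{thm:MSE}
Let $\eta\le\gamma<\delta-\beta$ and $\zeta\le\eta\wedge\alpha_0\wedge0$. Assume either that $\beta<\bar\beta$, or that $\alpha+\beta\notin\N[\mfs]$ for all $\alpha\in\bA\cup\{\gamma,\zeta\}$. Let $f\in\cD_v^{\gamma,\eta}(\Gamma)$, and let $\Lambda\in\cC^\zeta(\omega)$ be a reconstruction of $f$ of type $(\gamma,\zeta)$. Then, for every compatible model, $\cK f\in\cD_\omega^{\gamma+\beta,\zeta+\beta}(\bar\Gamma)$ and
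$$
\tri\cK f\tri\lesssim(1+\tri M\tri)^2\tri f\tri+\|\Lambda\|_{\zeta,\omega}+\lb\Lambda\rb_{\gamma,\zeta}.
$$
The dependence on $(M,f,\Lambda)$ is locally Lipschitz. In particular, if $\gamma>0$ and $\eta\wedge\alpha_0>-\kappa$, one can take $\Lambda=\cR f$ and $\zeta=\eta\wedge\alpha_0\wedge0$.
\end{thm}

\begin{proof}
We omit the right-hand side of the asserted inequality from all bounds. We use repeatedly that, for $0<\rho\le1$,
\begin{equation}\label{eq:int}
\int_0^{\rho^\ell}\la^{a+\bar\beta-\beta-\ell}dt\lesssim\rho^a\quad(a>0),\qquad
\int_{\rho^\ell}^1\la^{a+\bar\beta-\beta-\ell}dt\lesssim\rho^{a\wedge0}\quad(a\ne0\text{ or }\beta<\bar\beta).
\end{equation}

\medskip\noindent{\bf (1) The remainder at an arbitrary point.}
We claim that, for $x\notin H$ and all $y\in\R^d$,
\begin{equation}\label{eq:off}
\omega(x)|Q_t(y,\Lambda-F_x)|\lesssim E_\la(x-y)^n\la^\gamma\varphi(x)^{\zeta-\gamma}.
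\end{equation}
If $\|x-y\|\le\varphi(x)/2$, then $\varphi(y)\ge\varphi(x)/2$. Write $\Lambda-F_x=(\Lambda-F_y)+(F_y-F_x)$ and use the reconstruction bound and $(\mathrm C_\zeta)$. Otherwise, $\la^\zeta\lesssim\la^\gamma\varphi(x)^{\zeta-\gamma}E_\la(x-y)^{\gamma-\zeta}$. In this case we estimate $\Lambda$ by its Besov norm and $F_x$ by $(\mathrm S_\zeta)$.

Note that \eqref{eq:off} involves no negative power of $\varphi(y)$. Hence, with no restriction on $\gamma-\zeta$, \eqref{eq:K1} gives
\begin{equation}\label{eq:KL}
\omega(x)|K_t^k(x,\Lambda-F_x)|\lesssim\la^{\gamma+\bar\beta-|k|-\ell}\varphi(x)^{\zeta-\gamma}.
\end{equation}
In particular, $\cN$ is well defined.

\medskip\noindent{\bf (2) Pointwise bounds.}
The bound on $\cI f$ is immediate. For $|k|<\gamma+\beta$, the coefficient of $X^k/k!$ in $\cJ(x)f(x)+\cN(x)$ is the integral over $t\in(0,1]$ of
\begin{align*}
&K_t^k(x,\Lambda-F_x)+\sum_{\alpha+\beta>|k|}K_t^k(x,\Pi_xf_\alpha(x))\\
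&\qquad=K_t^k(x,\Lambda)-\sum_{\alpha+\beta\le|k|}K_t^k(x,\Pi_xf_\alpha(x)).
\end{align*}
For $\la\le\varphi(x)$, use the first line with \eqref{eq:KL} and \eqref{eq:KPi}. For $\la>\varphi(x)$, use the second line with \eqref{eq:KPi} and $\omega|K_t^k(\cdot,\Lambda)|\lesssim\la^{\zeta+\bar\beta-|k|-\ell}$. Since $v\|f\|_\alpha\lesssim\varphi^{\zeta-\alpha}$, \eqref{eq:int} bounds the coefficient by $\omega(x)^{-1}\varphi(x)^{(\zeta+\beta-|k|)\wedge0}$, as required.

\medskip\noindent{\bf (3) Increments.}
Let $h=y-x$ and $\rho=\|h\|\le\varphi(x,y)$, and write $\Delta=\Delta_{yx}f$. The values of $\varphi$ and of the weights at $x$ and $y$ are comparable. We omit the common factor $\omega(x)^{-1}\varphi(x)^{\zeta-\gamma}$ from the bounds below. Compatibility gives
$$
\cK f(y)-\bar\Gamma_{yx}\cK f(x)=\cI\Delta+\cJ(y)\Delta+\cN(y)-\bar\Gamma_{yx}\cN(x).
$$
The term $\cI\Delta$ has the required bound. The coefficient of $X^k/k!$ in the other terms is $\int_0^1B_t\,dt$, where
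$$
B_t=\sum_{\alpha+\beta>|k|}K_t^k(y,\Pi_y\Delta_\alpha)+K_t^k(y,\Lambda-F_y)-\sum_{|k+l|<\gamma+\beta}\frac{h^l}{l!}K_t^{k+l}(x,\Lambda-F_x).
$$
For $t\le2\rho^\ell$, estimate each term by \eqref{eq:KPi} or \eqref{eq:KL}. By \eqref{eq:int}, the contribution to the integral is $\lesssim\rho^{\gamma+\beta-|k|}$. For $t>2\rho^\ell$, use $\Pi_y\Delta=F_y-F_x$ to write
\begin{align*}
B_t={}&-\sum_{\alpha+\beta\le|k|}K_t^k(y,\Pi_y\Delta_\alpha)+\sum_{\gamma+\beta\le|k+l|<\delta}\frac{h^l}{l!}K_t^{k+l}(x,\Lambda-F_x)\\
&+\Big\{K_t^k(y,\Lambda-F_x)-\sum_{|k+l|<\delta}\frac{h^l}{l!}K_t^{k+l}(x,\Lambda-F_x)\Big\}.
\end{align*}
By \eqref{eq:KPi}, \eqref{eq:KL}, and \eqref{eq:K2} combined with \eqref{eq:off}, the three kinds of terms are bounded by
$$
\rho^{\gamma-\alpha}\la^{\alpha+\bar\beta-|k|-\ell},\qquad
\rho^{|l|}\la^{\gamma+\bar\beta-|k+l|-\ell},\qquad
\rho^{\delta-|k|}\la^{\gamma+\bar\beta-\delta-\ell}.
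$$
Each has integral $\lesssim\rho^{\gamma+\beta-|k|}$ by \eqref{eq:int}. This proves the estimate.

Every term above is linear in $\Lambda$, in $\Lambda-F_x$, or in one of the multilinear expressions of Lemma \ref{lem:germ}. The same argument therefore bounds the difference for two sets of data. Here the distance between reconstructions is the sum of $\|\Lambda-\tilde\Lambda\|_{\zeta,\omega}$ and the quantity $\lb\Lambda-\tilde\Lambda\rb_{\gamma,\zeta}$ computed for the germ $F-\tilde F$.
\end{proof}

\section{Parabolic Anderson model}\label{sec:PAM}

Let $b\in C_b^3(\R)$, and let $A$ be a measurable field of symmetric matrices on $\T^2=\R^2/\mathbb Z^2$ with
$$
\nu^{-1}|e|^2\le e\cdot A(x)e\le\nu|e|^2\qquad(x\in\T^2,\ e\in\R^2).
$$
Put $L=\sum A_{ij}\partial_i\partial_j$. Functions on $\T^2$ are identified with periodic functions on $\R^2$. From now on $t$ and $s$ denote physical time, $x\in\R^2$, $\mfs=(1,1)$, $\ell=2$, all weights equal $1$, and $E_\la(h)=1+|h|/\la$. Since the noise does not depend on time, we apply Theorem \ref{thm:rec} on each time slice and integrate in time directly.

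\subsection{Preliminaries}

In the plane, the martingale problem for $L$ is well posed. Moreover, the diffusions associated with mollifications of $A$ converge in law to its solution, by tightness, Krylov's estimate and uniqueness; see \cite{Kry69} and \cite[Chapter VI]{Bas98}. Let $P_t$ be the transition semigroup on $\R^2$. It commutes with integer translations. Equations are understood in the mild sense with respect to $P_t$.

We use three classical estimates for smooth $A$, in which the constants depend only on $\nu$.
\begin{itemize}
\item[(a)] A solution of $\partial_tu=Lu$ in a parabolic cylinder has its H\"older norm in a smaller cylinder bounded by $C\sup|u|$ \cite{KS80}.
\item[(b)] In the plane, $\|u\|_{C^{1,\theta}(B_1)}\le C(\|u\|_{L^\infty(B_2)}+\|Lu\|_{L^\infty(B_2)})$ for some $\theta>0$ \cite[Theorem 12.4]{GT}.
\item[(c)] In the plane, there is $q_0>2$ such that $\|u\|_{L^\infty(B_4)}\le C\|Lu\|_{L^{q_0'}(B_4)}$ for smooth $u$ vanishing on $\partial B_4$ \cite{FS84}. Here $q_0'$ is the conjugate exponent.
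\end{itemize}

\begin{prop}\label{prop:P}
There are $q>2$ and $\eps\in(0,1/8)$, depending only on $\nu$, with $2/q<1-4\eps$ and the following properties for $0<\la\le1$ and every $n$.
\begin{itemize}
\item[(i)] $P_t(x,dy)=p_t(x,y)dy$, and for $1\le p\le q$,
$$
\|E_\la(x-\cdot)^np_{\la^2}(x,\cdot)\|_{L^p(\R^2)}\lesssim\la^{2/p-2}.
$$
\item[(ii)] If $h$ is continuous and $|h|\le E_\la(x-\cdot)^n$, then $z\mapsto P_{\la^2}h(x+\la z)$ has $C^{1,4\eps}(B_1)$ norm $\lesssim1$.
\end{itemize}
\end{prop}

\begin{proof}
Both bounds pass to weak limits of the kernels, so we may assume that $A$ is smooth. We will not use periodicity, so by scaling we may take $x=0$ and $\la=1$. The coordinates of the diffusion are martingales with quadratic variation at most $2\nu t$. Hence
\begin{equation}\label{eq:tail}
P_t(z,\{|y-z|>\rho\})\le4e^{-\rho^2/8\nu t}.
\end{equation}
For $h$ as in (ii), $u(t,z)=P_th(z)$ is therefore bounded on $(0,1]\times B_4$. As $A$ does not depend on time, time differences of $u$ solve the same equation. Applying (a) finitely many times to fractional difference quotients, as in \cite[Section 5.3]{CC95}, gives
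\begin{equation}\label{eq:dt}
\|\partial_tu(1,\cdot)\|_{L^\infty(B_2)}\lesssim1 .
\end{equation}
Since $Lu=\partial_tu$, (b) proves (ii) whenever $4\eps\le\theta$.

For (i), let $h\in C_c^\infty(B_1(z))$, and solve $Lv=h$ in $B_4(z)$ with zero boundary values. By (c), $\|v\|_\infty\lesssim\|h\|_{q_0'}$. Take a smooth cutoff $\chi$ equal to $1$ on $B_2(z)$ and supported in $B_3(z)$. Then $L(\chi v)=h+h_1$. Since $Lv=0$ near the support of $\nabla\chi$, (b) gives $\|h_1\|_\infty\lesssim\|v\|_\infty$. By \eqref{eq:dt},
$$
|P_1h(0)|=\big|\partial_tP_t(\chi v)(0)|_{t=1}-P_1h_1(0)\big|\lesssim\|h\|_{q_0'}.
$$
By duality, $\|p_1(0,\cdot)\|_{L^{q_0}(B_1(z))}\lesssim1$ uniformly in $z$. Interpolating with \eqref{eq:tail} shows that, for fixed $q\in(2,q_0)$, the $L^q(B_1(z))$ norm has Gaussian decay in $z$. This proves (i). Finally, choose $\eps$ small.
\end{proof}

By (i) and H\"older's inequality, $P_t$ satisfies Definition \ref{def:Q} with $\kappa=1-1/q$. So do its parabolic rescalings by factors $r\le1$, with the same constants.

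Put $\gamma=1+2\eps$. For $h\in C^1(\R^2)$, define the seminorm
$$
|h|_{x,r}=r|\nabla h(x)|+r^\gamma\sup_{y\ne x}\frac{|h(y)-h(x)-\nabla h(x)\cdot(y-x)|}{|y-x|^\gamma}.
$$
For continuous $h$, we have
\begin{equation}\label{eq:smooth}
|h|\le E_\la(x-\cdot)\quad\Longrightarrow\quad|P_{\la^2}h|_{x,r}\lesssim r/\la+(r/\la)^\gamma .
\end{equation}
Indeed, use (ii) for $|y-x|\le\la$, and $|P_{\la^2}h(y)|\lesssim E_\la(x-y)$ otherwise.

\subsection{Models and the renormalized product}

In this subsection and the next, $\Xi=(\xi,c)$ is a deterministic pair of continuous functions on $\T^2$. Put $Z=\int_0^1P_s\xi\,ds$, which belongs to $C^{1,4\eps}$, and
$$
\Pi_x^0=\xi,\qquad\Pi_x^1=(\cdot-x)\xi,\qquad\Pi_x^2=(Z-Z(x))\xi-c.
$$
With $(\theta_0,\theta_1,\theta_2)=(1+\eps,\eps,1-4\eps)$, define
$$
\|\Xi\|=\max_j\sup_x\sup_{0<\la\le1}\la^{\theta_j}|P_{\la^2}\Pi_x^j(x)|.
$$
The distance $\|\Xi;\tilde\Xi\|$ is defined in the same way from $\Pi^j-\tilde\Pi^j$. We have $\|\nabla P_s\xi\|_\infty\lesssim\|\Xi\|s^{-1-\eps/2}$. Splitting the integral defining $Z$ at $s=|y-x|^2\wedge1$ gives
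\begin{equation}\label{eq:Z}
|Z(y)-Z(x)|\lesssim\|\Xi\|\,|y-x|^{1-\eps}.
\end{equation}
The base point is changed by
\begin{equation}\label{eq:base}
\Pi_x^1=\Pi_y^1+(y-x)\xi,\qquad\Pi_x^2=\Pi_y^2+(Z(y)-Z(x))\xi .
\end{equation}

For $u\in C^{1,2\eps}(\T^2)$, put
$$
\Lambda(u)=b(u)\xi-(bb')(u)c,\qquad D_r(u)=\sup_x|u-b(u(x))Z|_{x,r}.
$$
For a second pair $(\tilde u,\tilde\Xi)$, define $D_r(u;\tilde u)$ from the difference of the functions $u-b(u(x))Z$ and $\tilde u-b(\tilde u(x))\tilde Z$.

In this subsection and the next, $\lesssim$ allows a factor $CR^k$, where $C$ and $k$ depend only on $\nu$ and $\|b\|_{C_b^3}$.

\begin{lem}\label{lem:prod}
Let $r\in(0,1]$ and $1+\|\Xi\|+D_r(u)\le R$. With $a=|y-x|/r$, for all $\la\in(0,1]$,
\begin{align}
|u(y)-u(x)|&\lesssim a^{1-\eps}(1+a),\label{eq:p1}\\
|P_{\la^2}(\Lambda(u)-b(u(x))\xi)(x)|&\lesssim r^{-1-\eps}(1+r/\la)^{1-4\eps},\label{eq:p2}\\
|P_{\la^2}\Lambda(u)(x)|&\lesssim(\la\wedge r)^{-1-\eps}.\label{eq:p3}
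\end{align}
If $(\tilde u,\tilde\Xi)$ satisfies the same hypothesis, the differences of the expressions on the left obey the same bounds multiplied by $e=\|\Xi;\tilde\Xi\|+\|u-\tilde u\|_\infty+D_r(u;\tilde u)$.
\end{lem}

\begin{proof}
Put $u'=\nabla u-b(u)\nabla Z$ and
$$
U(x,y)=u(y)-u(x)-b(u(x))(Z(y)-Z(x))-u'(x)\cdot(y-x).
$$
By hypothesis, $r|u'|\le R$ and $|U(x,y)|\le Ra^\gamma$. With \eqref{eq:Z}, this gives \eqref{eq:p1}. In the identity
\begin{align*}
&U(x,z)-U(x,y)-U(y,z)\\
&\qquad=\big(b(u(y))-b(u(x))\big)(Z(z)-Z(y))+(u'(y)-u'(x))\cdot(z-y),
\end{align*}
take $z-y$ of length $|y-x|$ and parallel to $u'(y)-u'(x)$. This gives $r|u'(y)-u'(x)|\lesssim a^{2\eps}(1+a)$.

Consider the germ
$$
F_x=b(u(x))\xi+b'(u(x))u'(x)\cdot\Pi_x^1+(bb')(u(x))\Pi_x^2 .
$$
By \eqref{eq:base}, $F_y-F_x=B_0\xi+B_1\cdot\Pi_y^1+B_2\Pi_y^2$, where
\begin{align*}
B_0&=b(u(y))-b(u(x))-b'(u(x))(u(y)-u(x))+b'(u(x))U(x,y),\\
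B_1&=b'(u(y))u'(y)-b'(u(x))u'(x),\\
B_2&=(bb')(u(y))-(bb')(u(x)).
\end{align*}
The bounds just obtained give, up to a factor $(1+a)^n$,
\begin{equation}\label{eq:B}
|B_0|\lesssim a^{1+2\eps},\qquad r|B_1|\lesssim a^{2\eps},\qquad|B_2|\lesssim a^{1-\eps}.
\end{equation}
Also $|P_{\la^2}\Pi_y^j(z)|\lesssim\la^{-\theta_j}E_\la(y-z)$, by \eqref{eq:Z} and \eqref{eq:base}. For $\la\le r$, use $a\le(\la/r)E_\la(x-y)$ to conclude that
$$
|P_{\la^2}(F_y-F_x)(z)|\lesssim r^{-1-\eps}(\la/r)^\eps E_\la(x-z)^nE_\la(y-z)^n .
$$
After rescaling space by $r$, this is the coherence condition of Theorem \ref{thm:rec} with both exponents equal to $\eps$ and $N_1\lesssim r^{-1-\eps}$. Condition $(\mathrm S_0)$ holds with some finite constant, since $\xi$ and $c$ are bounded. Moreover,
$$
\Lambda(u)(y)-F_x(y)=F_y(y)-F_x(y)=B_0\xi(y)-B_2c(y).
$$
By \eqref{eq:B}, $\Lambda(u)$ is therefore a reconstruction of $F$ of type $(\eps,\eps)$, with a constant that may depend on $\|\xi\|_\infty$ and $\|c\|_\infty$. By uniqueness, it is the one constructed in Theorem \ref{thm:rec}. Hence
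$$
|P_{\la^2}(\Lambda(u)-F_x)(x)|\lesssim r^{-1-\eps}\qquad(\la\le r),
$$
first off $H$, and then everywhere by continuity. Since
$$
|P_{\la^2}(F_x-b(u(x))\xi)(x)|\lesssim r^{-1}\la^{-\eps}+\la^{-1+4\eps},
$$
we obtain \eqref{eq:p2} and \eqref{eq:p3} for $\la\le r$. For $\la>r$, both follow from $\|P_{\la^2}\Lambda(u)\|_\infty\le\|P_{r^2}\Lambda(u)\|_\infty$ and $\|P_{\la^2}\xi\|_\infty\lesssim r^{-1-\eps}$.

For differences, the increments of the nonlinear terms are written as
\begin{equation}\label{eq:taylor}
\begin{aligned}
g(p+h)-g(p)&=h\int_0^1g'(p+\sigma h)\,d\sigma\qquad(g=b,\ b',\ bb'),\\
b(p+h)-b(p)-b'(p)h&=h^2\int_0^1(1-\sigma)b''(p+\sigma h)\,d\sigma .
\end{aligned}
\end{equation}
As $b\in C_b^3$, these integrals are bounded Lipschitz functions of $(p,p+h)$, so their differences are $\lesssim e$. All other expressions are multilinear in $u'$, $U$, $Z$, $\Pi^j$ and bounded Lipschitz functions of $u$. Thus \eqref{eq:p1} and \eqref{eq:B} hold for differences with the factor $e$. Apply Theorem \ref{thm:rec} to $F-\tilde F$ and conclude as before.
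\end{proof}

\subsection{Solution theory for PAM}

For $u_0\in C(\T^2)$, the equation
\begin{equation}\label{eq:mild}
u(t)=P_tu_0+\int_0^tP_{t-s}\Lambda(u(s))\,ds
\end{equation}
has a unique continuous global solution by Picard iteration. We need estimates that depend on $\Xi$ only through $\|\Xi\|$.

\begin{thm}\label{thm:sol}
There are $C$ and $k$, depending only on $\nu$ and $\|b\|_{C_b^3}$, such that
$$
\|u(t)\|_\infty\le\|u_0\|_\infty+1+Ct(1+\|\Xi\|)^k\qquad(t\ge0).
$$
For every $T$ and $N$, there is $C_{T,N}$ such that, if $\|u_0\|_\infty,\|\tilde u_0\|_\infty,\|\Xi\|,\|\tilde\Xi\|\le N$, then
$$
\sup_{t\le T}\|u(t)-\tilde u(t)\|_\infty\le C_{T,N}\big(\|u_0-\tilde u_0\|_\infty+\|\Xi;\tilde\Xi\|\big).
$$
\end{thm}

\begin{proof}
{\bf (1) Local bound.}
For $T\le1$, put $D(T)=\sup_{0<t\le T}D_{\sqrt t}(u(t))$. Since $\Lambda(u)$ is bounded, \eqref{eq:smooth} shows that $D(T)$ is finite. By Proposition \ref{prop:P}(ii), $u(t)$ is locally bounded in $C^{1,4\eps}$ for $t>0$. By interpolation it is continuous in $C^{1,2\eps}$, so $D$ is continuous on $(0,1]$.

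Put $R=1+\|\Xi\|+D(T)$ and apply Lemma \ref{lem:prod} to $u(s)$ with $r=\sqrt s$. For $t\le T$, \eqref{eq:p3} gives
\begin{equation}\label{eq:sup}
\|u(t)-P_tu_0\|_\infty\lesssim t^{(1-\eps)/2}.
\end{equation}
Fix $t\le T$ and $x$, and put $b_*=b(u(t,x))$. For $0<s<t$, write $\la=\sqrt{t-s}$. We claim that
\begin{equation}\label{eq:inc}
|b(u(s,z))-b_*|\lesssim\Big(\frac{\la+|z-x|}{\sqrt t}\Big)^{1-\eps}.
\end{equation}
If $\la+|z-x|\ge\sqrt t/2$, this holds because $b$ is bounded. Otherwise $s\ge3t/4$. Then \eqref{eq:p1} bounds $u(s,z)-u(s,x)$. It also bounds the first term in
$$
u(t,x)-u(s,x)=P_{\la^2}\big(u(s)-u(s,x)\big)(x)+\int_s^tP_{t-s'}\Lambda(u(s'))(x)\,ds'
$$
by a multiple of $(\la/\sqrt t)^{1-\eps}$. The second term is $\lesssim\la^{1-\eps}$ by \eqref{eq:p3}. This proves \eqref{eq:inc}.

Let $h_s=\Lambda(u(s))-b_*\xi$. By \eqref{eq:p2}, \eqref{eq:inc} and $2\eps\le1-4\eps$,
$$
|P_{\la^2/2}h_s(z)|\lesssim s^{-(1+\eps)/2}(\sqrt t/\la)^{1-4\eps}E_\la(z-x).
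$$
Applying $P_{\la^2/2}$ once more and using \eqref{eq:smooth}, we get
$$
|P_{t-s}h_s|_{x,\sqrt t}\lesssim s^{-(1+\eps)/2}\Big(\frac t{t-s}\Big)^{1-\eps}.
$$
The integral of the right-hand side over $(0,t)$ is a multiple of $t^{(1-\eps)/2}$. For $s\ge t$, \eqref{eq:smooth} gives $|P_s\xi|_{x,\sqrt t}\lesssim t^{1/2}s^{-1-\eps/2}$, whose integral over $(t,1)$ has the same bound. Now
\begin{equation}\label{eq:dec}
u(t)-b_*Z=P_tu_0-b_*\int_t^1P_s\xi\,ds+\int_0^tP_{t-s}h_s\,ds .
\end{equation}
Consequently, for some $C_1\ge1$ and $k_1$ depending only on $\nu$ and $\|b\|_{C_b^3}$,
$$
D(T)\le C_1\|u_0\|_\infty+C_1T^{(1-\eps)/2}(1+\|\Xi\|+D(T))^{k_1}.
$$
We take $C_1$ and $k_1$ so large that the constant in \eqref{eq:sup} is at most $C_1R^{k_1}$. Define $T_0$ by
$$
C_1T_0^{(1-\eps)/2}(2+\|\Xi\|+C_1\|u_0\|_\infty)^{k_1}=1/2.
$$
The inequality for $D$ shows that $D(0+)\le C_1\|u_0\|_\infty$, and that $D(T)$ cannot equal $C_1\|u_0\|_\infty+1$ for $T\le T_0$. By continuity,
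\begin{equation}\label{eq:loc}
D(T_0)\le C_1\|u_0\|_\infty+1,\qquad\sup_{t\le T_0}\|u(t)-P_tu_0\|_\infty\le1 .
\end{equation}

\medskip\noindent{\bf (2) Global bound.}
Solutions of \eqref{eq:mild} preserve the order of their initial data. Indeed, for large $K$ the map $u\mapsto\Lambda(u)+Ku$ is nondecreasing, so Picard iteration with the positive semigroup $e^{-Kt}P_t$ preserves order.

Let $u^a$ be the solution with constant initial value $a$. Then $u^a-a$ solves \eqref{eq:mild} with initial value $0$ and with $b$ replaced by $b(a+\cdot)$, which has the same $C_b^3$ norm. By \eqref{eq:loc}, $|u^a-a|\le1$ up to a time $T_*$ which is independent of $a$ and satisfies $T_*^{-1}\le C(1+\|\Xi\|)^k$. Comparing $u$ with $u^{\pm a}$ for $a=\|u_0\|_\infty$, we see that $\|u\|_\infty$ increases by at most $1$ on $[0,T_*]$. Iteration proves the first assertion.

\medskip\noindent{\bf (3) Lipschitz estimate.}
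By (1) and (2), there are $R$ and $T_1$, depending on $T$ and $N$, such that both solutions satisfy $1+N+D(T_1)\le R$ when restarted at any time in $[0,T]$. For $T_2\le T_1$, put
$$
e=\|\Xi;\tilde\Xi\|+\sup_{0<t\le T_2}\Big\{\|u(t)-\tilde u(t)\|_\infty+D_{\sqrt t}(u(t);\tilde u(t))\Big\}<\infty .
$$
The difference bounds of Lemma \ref{lem:prod} give \eqref{eq:sup} for differences, with the factor $e$. The same is true of \eqref{eq:inc}: in the first case use that $b$ is Lipschitz, and in the second use also \eqref{eq:taylor}. Subtracting the two identities \eqref{eq:dec} and estimating as in (1), we obtain
$$
e\le\|\Xi;\tilde\Xi\|+C\|u_0-\tilde u_0\|_\infty+CR^kT_2^{(1-\eps)/2}e .
$$
For small $T_2$, the last term can be absorbed. Repeating this on finitely many consecutive intervals proves the second assertion.
\end{proof}

\subsection{Convergence of models}

Now let $\xi$ be a white noise on $\T^2$, and let $\varrho$ be an even Schwartz function with integral $1$. Let $J_n$ denote convolution with $2^{2n}\varrho(2^n\cdot)$ on $\T^2$. Put
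\begin{equation}\label{eq:cn}
\xi_n=J_n\xi,\qquad Z_n=\int_0^1P_s\xi_n\,ds,\qquad c_n(x)=\E[Z_n(x)\xi_n(x)],\qquad\Xi_n=(\xi_n,c_n).
\end{equation}

\begin{thm}\label{thm:model}
The functions $c_n$ are continuous, $\|\Xi_n\|$ is bounded in every $L^p(\Omega)$ with $p<\infty$, and $\|\Xi_n;\Xi_{n'}\|\to0$ in probability as $n,n'\to\infty$. This remains true if $\Xi_n$ and $\Xi_{n'}$ are defined from different mollifiers.
\end{thm}

\begin{proof}
{\bf (1) Fixed points and scales.}
A bar denotes periodization. Since $\|\bar h\|_{L^p(\T^2)}\lesssim\|E_1(x-\cdot)^3h\|_{L^p(\R^2)}$, the bounds of Proposition \ref{prop:P}(i) carry over to periodizations. Put $g(x,\cdot)=\int_0^1\bar p_s(x,\cdot)\,ds$. Then $\|g(x,\cdot)\|_q\lesssim1$.

For $h\in C(\T^2)$, Proposition \ref{prop:P} gives $\|P_sh\|_\infty\lesssim s^{-1/2}\|h\|_2$ and $\|\nabla P_sh\|_\infty\lesssim s^{-1}\|h\|_2$. By duality,
\begin{equation}\label{eq:g}
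\|g(x,\cdot)-g(y,\cdot)\|_2\lesssim\int_0^1s^{-1/2}\Big(\frac{|x-y|}{\sqrt s}\Big)^{1-2/q}ds\lesssim|x-y|^{1-2/q}.
\end{equation}
As $Z_n(x)=\xi(J_ng(x,\cdot))$, this implies that $c_n$ is continuous.

Let $X_n^j(t,x)=P_t\Pi_x^j(x)$, computed from $\Xi_n$. Let $I_2$ be the double Wiener integral, and put $h_{t,x}(y,z)=\bar p_t(x,y)(g(y,z)-g(x,z))$. Wick's formula gives
\begin{gather*}
X_n^0=\xi\big(J_n\bar p_t(x,\cdot)\big),\qquad
X_n^1=\xi\big(J_n\overline{(\cdot-x)p_t(x,\cdot)}\big),\\
X_n^2=I_2\big((J_n\otimes J_n)h_{t,x}\big)-\big\langle J_n\bar p_t(x,\cdot),J_ng(x,\cdot)\big\rangle .
\end{gather*}
The operators $J_n$ are uniformly bounded on every $L^p$. By \eqref{eq:g} and Proposition \ref{prop:P}(i),
$$
\|h_{t,x}\|_2\lesssim t^{-1/q},\qquad\|\bar p_t(x,\cdot)\|_{q'}\|g(x,\cdot)\|_q\lesssim t^{-1/q}.
$$
Moments are equivalent on a finite sum of Wiener chaoses. Hence, for every $p<\infty$, uniformly in $n$ and $x$,
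\begin{equation}\label{eq:mom}
\|X_n^0\|_{L^p(\Omega)}\lesssim t^{-1/2},\qquad\|X_n^1\|_{L^p(\Omega)}\lesssim1,\qquad\|X_n^2\|_{L^p(\Omega)}\lesssim t^{-1/q}.
\end{equation}
Since $J_n\to\mathrm{id}$ strongly on $L^2$, each $X_n^j(t,x)$ converges in $L^p(\Omega)$, and the limit does not depend on $\varrho$.

\medskip\noindent{\bf (2) Uniform bounds.}
We have $\theta_0>1$, $\theta_1>0$ and $\theta_2>2/q$. For large $p$, \eqref{eq:mom} therefore shows that
$$
S_n=\sum_{j=0}^2\sum_{i\ge1}2^{-i(\theta_j/2-1/p)}\|X_n^j(2^{-i},\cdot)\|_{L^p(\T^2)}
$$
is bounded in $L^p(\Omega)$. Define $S_{n,n'}$ in the same way from $X_n^j-X_{n'}^j$. By dominated convergence, $S_{n,n'}\to0$ in $L^p(\Omega)$.

Given $t\in(0,1]$, choose $s=2^{-i}\in(t/4,t/2]$. By the semigroup property and \eqref{eq:base},
$$
X_n^j(t,x)=\int p_{t-s}(x,y)\big\{X_n^j(s,y)+\chi_j(x,y)X_n^0(s,y)\big\}\,dy,
$$
where $\chi_0=0$, $\chi_1=y-x$ and $\chi_2=Z_n(y)-Z_n(x)$. As $\|\bar p_{t-s}(x,\cdot)\|_{p'}\lesssim t^{-1/p}$, the first term contributes at most a multiple of $t^{-\theta_j/2}S_n$. This settles $j=0$. It also gives \eqref{eq:Z} with $S_n$ in place of $\|\Xi\|$, since only $\Pi^0$ was used there. The second term is then $\lesssim t^{-\eps/2}S_n$ for $j=1$ and $\lesssim t^{-\eps}S_n^2$ for $j=2$. The same argument applies to differences, so
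$$
\|\Xi_n\|\lesssim S_n+S_n^2,\qquad\|\Xi_n;\Xi_{n'}\|\lesssim(1+S_n+S_{n'})S_{n,n'}.
$$
Since $p$ is arbitrarily large, the theorem follows.
\end{proof}

\subsection{Renormalization of PAM}

\begin{thm}\label{thm:PAM}
Let $A$ be any bounded measurable, symmetric and uniformly elliptic matrix field on $\T^2$. Let $b\in C_b^3(\R)$ and $u_0\in C(\T^2)$. With $\xi_n$ and $c_n$ as in \eqref{eq:cn}, let $u_n$ be the mild solution of
$$
\partial_tu_n-\sum_{i,j=1}^2A_{ij}(x)\partial_i\partial_ju_n=b(u_n)\xi_n-c_n(x)(bb')(u_n),\qquad u_n(0)=u_0 .
$$
There is a continuous random field $u$ on $[0,\infty)\times\T^2$, independent of the choice of $\varrho$, such that for all $T<\infty$ and $1\le p<\infty$,
$$
\lim_{n\to\infty}\E\Big[\sup_{[0,T]\times\T^2}|u_n-u|^p\Big]=0 .
$$
\end{thm}

\begin{proof}
The function $u_n$ solves \eqref{eq:mild} for the pair $\Xi_n$. By Theorem \ref{thm:model}, the probability that $\|\Xi_n\|>N$ tends to zero as $N\to\infty$, uniformly in $n$. The Lipschitz estimate of Theorem \ref{thm:sol} then shows that $(u_n)$ is Cauchy in probability in $C([0,T]\times\T^2)$, and that two mollifiers give the same limit. The first estimate of Theorem \ref{thm:sol} bounds all moments of $\sup_{[0,T]\times\T^2}|u_n|$ uniformly in $n$. The convergence therefore holds in every $L^p(\Omega)$.
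\end{proof}

\end{document}
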